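\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title{\bf Short proofs for continuum AB percolation and AB connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two independent Poisson processes in $\R^d$, $d\ge2$, with
intensities $\la$ and $\mu$, and join points of different processes
that lie within distance $r$. Penrose proved that this graph percolates
for large $\mu$ whenever $\la$ exceeds, by some $\delta>0$, the one-type
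critical intensity for distance $2r$, and that $\mu$ of order
$\delta^{-2d}|\log\delta|$ suffices. He also proved a strong law for the
connectivity threshold in the unit square. We give short elementary
proofs of both theorems. The first proof improves the bound to
$\delta^{-d}|\log\delta|$, and the second works in the unit cube of any
dimension $d\ge2$.
\end{abstract}

\section{Introduction and statement of results}

In continuum AB percolation, a model due to Iyer and Yogeshwaran
\cite{IY}, space contains random points of two types, A and B, and a
point is linked to the nearby points of the other type only. Penrose
\cite{PenAB} proved two main theorems on this model, one about
percolation and one about connectivity. The purpose of this note is to
prove both more simply.

Fix $d\ge2$. For locally finite $\X,\Y\subset\R^d$ and $r>0$, write
$G(\X,\Y,r)$ for the bipartite graph in which $x\in\X$ (an
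\emph{A-point}) and $y\in\Y$ (a \emph{B-point}) are adjacent when their
Euclidean distance $\|x-y\|$ is at most $r$. Write $G(\X,r)$ for the
graph on $\X$ in which any two points within distance $r$ are adjacent.
A graph \emph{percolates} if it has an infinite component. With
$\Po_\la$ and $\Q_\mu$ denoting independent homogeneous Poisson
processes in $\R^d$ of intensities $\la$ and $\mu$, put
\begin{align*}
\la_c(2r)&:=\inf\{\la: G(\Po_\la,2r)\text{ percolates a.s.}\},\\
\mu_c(r,\la)&:=\inf\{\mu: G(\Po_\la,\Q_\mu,r)\text{ percolates a.s.}\},\\
\la_c^{AB}(r)&:=\inf\{\la:\mu_c(r,\la)<\infty\},
\end{align*}
where $\inf\emptyset=\infty$. From percolation theory we need only the
standard facts (see \cite{MR}) that $0<\la_c(2r)<\infty$ and that, by
rescaling space,
\begin{equation}\label{scale}
\la_c(2s)=(r/s)^d\la_c(2r),\qquad r,s>0.
\end{equation}

The identity $\la_c^{AB}(r)=\la_c(2r)$ was proved in \cite{IY} for
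$d=2$, and in \cite[Theorem 1]{PenAB} for all $d\ge2$. The latter
theorem also states that, with $\la_c=\la_c(2r)$,
\begin{equation}\label{old}
\limsup_{\delta\downarrow0}
\frac{\mu_c(r,\la_c+\delta)}{\delta^{-2d}|\log\delta|}
\le\Big(\frac{4\la_c^2}{r}\Big)^d d^{3d}(d+1)\pi_d,
\end{equation}
where $\pi_d$ is the volume of the unit ball. Dereudre and Penrose
\cite{DP} later found a lower bound of order $|\log\delta|$ for
$\mu_c(r,\la_c+\delta)$. In Section \ref{secperc} we prove the
following, which shows that the left side of \eqref{old} is zero.

\begin{theo}\label{th1}
Let $d\ge2$, $r>0$ and $\la_c=\la_c(2r)$. Then (i)
$\la_c^{AB}(r)=\la_c$, and (ii)
\[
\limsup_{\delta\downarrow0}
\frac{\mu_c(r,\la_c+\delta)}{\delta^{-d}|\log\delta|}
\le(d+1)\Big(\frac{9d^{3/2}\la_c}{r}\Big)^d .
\]
\end{theo}

The proof in \cite{PenAB} passes to a site percolation model on a fine
lattice, couples it to a lattice AB model, and then returns to the
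continuum. We use no lattice model. We give each box of side $r$ its own
supply of B-points, and delete the A-points of the box if that supply has
a gap. The surviving A-points dominate a supercritical Poisson process.

For the second result, let $X_1,Y_1,X_2,Y_2,\ldots$ be uniform points of
$[0,1]^d$ and let $(N_t)_{t\ge0}$, $(N'_t)_{t\ge0}$ be unit rate Poisson
counting processes, all independent. The sets
$\Po^F_t:=\{X_i:i\le N_t\}$ and $\Q^F_t:=\{Y_i:i\le N'_t\}$ are Poisson
processes of intensity $t$ in the cube, and they increase with $t$.
Given $\tau>0$, form the graph $\G^1(n,\tau,r)$ on $\Po_n^F$ by joining
two points when some point of $\Q^F_{\tau n}$ is within distance $r$ of
both. Its \emph{connectivity threshold} is
\[
\rho_n(\tau):=\inf\{r>0:\G^1(n,\tau,r)\text{ is connected}\}.
\]

\begin{theo}\label{th2}
Let $d\ge2$ and $\tau>0$. Then almost surely
\[
\lim_{n\to\infty}\frac{n\pi_d\,\rho_n(\tau)^d}{\log n}
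=\frac{2^{d-1}}{d}\max\big(1/\tau,\,2^{-d}\big).
\]
\end{theo}

For $d=2$ the limit is $\max(1/\tau,1/4)$, and this is
\cite[Theorem 2]{PenAB}. The proof is in Section \ref{secconn}.

\paragraph{Remarks.}
\begin{enumerate}
\item
In \cite{PenAB}, small components are excluded by the Brunn--Minkowski
inequality and an optimization, with separate estimates for the interior,
the sides and the corners of the square. In their place we use the
observation that a B-point at $x+u$, with $\|u\|\le r$, links an A-point
at $x$ to an A-point at $x+2u$. This doubling accounts for the constant
$2^{-d}$, and one estimate covers all positions in the cube. Large
components are handled in \cite{PenAB} through Voronoi cells,
unicoherence, an isoperimetric bound and a Peierls count. Here the
pigeonhole principle is enough.

\item
Several ingredients come from earlier work. Shrinking $r$ slightly and
asking for a B-point in each small cube is done in \cite{IY,PenAB}.
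Giving up a little density to gain independence is the idea behind
\cite{LSS} and the coupling in \cite{PenAB}. Lemma \ref{dom} is a Poisson
analogue of a special case of the domination criterion of Liggett and
Steif \cite[Theorem 1.3]{LS}. Lemma \ref{lower} is the usual isolated
vertex argument, as in \cite[Proposition 5.1]{IY} and
\cite[Chapter 7]{Penbk}. From \cite{PenAB} we keep the division into
small and large components, the use of extreme points of a component, and
the polynomial subsequence. Union bounds over bounded patterns of cells,
and pigeonholing among disjoint chains of cells, appear for one-type
graphs in work of Krivelevich and M\"uller \cite{KM}, which builds on
\cite{DMP}. No result from these sources is assumed below.
\end{enumerate}

\emph{Notation.} The closed ball of radius $t$ about $x$ is $B(x,t)$.
For $S\subset\R^d$, $z\in\R^d$ and $a>0$ we put
$z+aS:=\{z+ax:x\in S\}$.

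\section{Percolation: proof of Theorem \ref{th1}}\label{secperc}

The first step shows that erasing a whole box, rarely enough, does less
harm than a small reduction of the intensity.

\begin{lemm}\label{dom}
Let $0<\nu<\la$ and let $Q$ be a cube of volume $v$. Take a Poisson
process of intensity $\la$ in $Q$ and, independently of it, erase the
entire process with probability $p\le e^{-\nu v}-e^{-\la v}$. The result
can be coupled so as to contain a Poisson process of intensity $\nu$ in
$Q$.
\end{lemm}

\begin{proof}
In both processes the points are independent and uniform given their
number, so it is enough to order the two numbers stochastically. They
take the value $j\ge1$ with probabilities
\[
f(j)=(1-p)e^{-\la v}(\la v)^j/j!
\qquad\text{and}\qquad
g(j)=e^{-\nu v}(\nu v)^j/j!,
\]
and we need $\sum_{j\ge\ell}(f(j)-g(j))\ge0$ for all $\ell\ge1$. For
$\ell=1$ the sum is at least $e^{-\nu v}-e^{-\la v}-p\ge0$. For larger
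$\ell$, note that $f/g$ is increasing. So either all terms with
$j\ge\ell$ are nonnegative, or all terms with $1\le j<\ell$ are negative.
In both cases the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Two A-points with a common neighbour are within distance $2r$, so
$\la_c^{AB}(r)\ge\la_c$. Now let $\la>\la_c$, and choose $\nu<\la$ and an
integer $k>\sqrt d$ such that
\begin{equation}\label{choice}
\nu\,(1-\sqrt d/k)^d>\la_c .
\end{equation}
Put $s:=r(1-\sqrt d/k)$, so that $\nu>\la_c(2s)$ by \eqref{scale}. We
prove (i) by showing that
\begin{equation}\label{explicit}
\mu_c(r,\la)\le\mu:=\Big(\frac{3k}{r}\Big)^d
\log\frac{(3k)^d}{e^{-\nu r^d}-e^{-\la r^d}} .
\end{equation}

For $z\in\Z^d$ let $Q_z:=rz+[0,r)^d$ and $Q_z^+:=rz+[-r,2r)^d$. Let
$\Y_z$ be a Poisson process of intensity $3^{-d}\mu$ in $Q_z^+$, these
processes being independent of each other and of $\Po_\la$. Each point of
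space lies in exactly $3^d$ of the cubes $Q_z^+$, so we may take
$\Q_\mu=\bigcup_z\Y_z$.

Cut $Q_z^+$ into $(3k)^d$ cubes of side $r/k$, and call $Q_z$ \emph{good}
if each of them contains a point of $\Y_z$. The boxes $Q_z$ are good
independently of each other and of $\Po_\la$, and each fails to be good
with probability at most
\[
(3k)^d\exp\big(-3^{-d}\mu(r/k)^d\big)=e^{-\nu r^d}-e^{-\la r^d}.
\]
Let $\X$ consist of the points of $\Po_\la$ in good boxes. By Lemma
\ref{dom}, applied independently in each box, $\X$ can be coupled to
contain a copy of $\Po_\nu$. Hence $G(\X,2s)$ percolates almost surely.

Suppose that $x,x'\in\X$ and $\|x-x'\|\le2s$, with $x\in Q_z$ say. Their
midpoint lies in $Q_z^+$, and $Q_z$ is good, so some point of $\Y_z$ is
within distance $r\sqrt d/k=r-s$ of the midpoint. That point is within
distance $r$ of both $x$ and $x'$. Thus $G(\Po_\la,\Q_\mu,r)$ also
percolates almost surely, which proves \eqref{explicit}.

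For (ii), let $\la=\la_c+\delta$ with $0<\delta<\la_c$, and take
$\nu=\la_c+\delta/2$ and $k=\lceil3d^{3/2}\la_c/\delta\rceil$. Then
\eqref{choice} holds, since by Bernoulli's inequality its left side is at
least $(\la_c+\delta/2)(1-\delta/(3\la_c))>\la_c$. As
$\delta\downarrow0$, the difference $e^{-\nu r^d}-e^{-\la r^d}$ is
asymptotic to a positive constant times $\delta$. So the logarithm in
\eqref{explicit} is asymptotic to $(d+1)|\log\delta|$, and (ii) follows.
\end{proof}

\section{Connectivity: proof of Theorem \ref{th2}}\label{secconn}

Put $\kappa:=\min(\tau,2^d)$, so that the claimed limit is
$\alpha_0:=2^{d-1}/(d\kappa)$. The lower bound comes from isolated
vertices near an edge of the cube.

\begin{lemm}\label{lower}
Let $0<\alpha<\alpha_0$, and define $r_n$ by $n\pi_dr_n^d=\alpha\log n$.
Then almost surely $\rho_n(\tau)\ge r_n$ for all large $n$.
\end{lemm}

\begin{proof}
Choose $\eps\in(0,1)$ with $\beta:=2^{1-d}\kappa\alpha(1+\eps)^d<1/d$.
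Let $w_i:=(7ir_n,0,\ldots,0)$ for
$1\le i\le J:=\lfloor1/(7r_n)\rfloor-1$. For $t\le3r_n$ the balls
$B(w_i,t)$ are disjoint, and a fraction $2^{1-d}$ of each lies in the
cube. Define independent events $E_i$ for the pair
$(\Po^F_n,\Q^F_{\tau n})$ as follows.
\begin{itemize}
\item If $\tau\le2^d$, then $E_i$ says that $B(w_i,\eps r_n)$ contains an
A-point and $B(w_i,(1+\eps)r_n)$ contains no B-point.
\item If $\tau>2^d$, then $E_i$ says that $B(w_i,\eps r_n)$ contains an
A-point and $B(w_i,(2+\eps)r_n)$ contains no other A-point.
\end{itemize}
On $E_i$, that A-point is isolated in $\G^1(n,\tau,r_n)$. The mean number
$b_n$ of A-points in $B(w_i,\eps r_n)$ tends to infinity, and $\PP[E_i]$
equals $(1-e^{-b_n})n^{-\beta}$ in the first case and is at least
$b_nn^{-\beta}$ in the second. So for large $n$, the probability that no
$E_i$ occurs is at most $\exp(-Jn^{-\beta}/2)$. This is summable, as $J$
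is of order $(n/\log n)^{1/d}$. Since $N_n\ge2$ eventually, the
Borel--Cantelli lemma shows that $\G^1(n,\tau,r_n)$ is almost surely
disconnected for all large $n$.
\end{proof}

It remains to show that
\begin{equation}\label{upper}
\limsup_{n\to\infty}n\pi_d\,\rho_n(\tau)^d/\log n\le\alpha_0
\quad\text{almost surely.}
\end{equation}
We magnify the cube to $\Lambda:=[0,m]^d$, with $m$ a large integer, and
use a fixed distance parameter $R\ge3\sqrt d$. Fix also $\eta\in(0,1)$.
Constants in $O(\cdot)$ may depend on $d,\tau,R,\eta$, but not on $m$.

A \emph{cell} is a closed unit cube $z+[0,1]^d$ with $z\in\Z^d$. For
$\sigma\in\{-1,1\}^d$ let $O_\sigma$ be the open orthant
$\{u:\sigma_iu_i>0\text{ for all }i\}$, and let $\cC_\sigma$ be the set
of cells contained in $O_\sigma\cap B(0,R-\sqrt d)$. The number $L\ge1$
of such cells is the same for all $\sigma$, and
\begin{equation}\label{count}
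\pi_dR^d/L\to2^d\quad\text{as }R\to\infty .
\end{equation}
Set
\[
a_m:=\frac{(1+\eta)\log m}{2\kappa L},\qquad t_m:=a_mm^d,\qquad
\X_m:=m\Po^F_{t_m},\qquad \Y_m:=m\Q^F_{\tau t_m}.
\]
Thus $\X_m$ and $\Y_m$ are independent Poisson processes in $\Lambda$ of
intensities $a_m$ and $\tau a_m$.

A cell in $\Lambda$ is \emph{full} if it meets both $\X_m$ and $\Y_m$.
Cells fail to be full independently, with probability at most
$e^{-a_m}+e^{-\tau a_m}\le2m^{-c}$ for a constant $c>0$. Fix an integer
$K\ge(d+1)/c$. A \emph{window} is a cube of side $2K+1$ in $\Lambda$ that
is a union of cells. Let $F_m$ be the event that every window has fewer
than $K$ cells that are not full. There are $O(m^d)$ ways to choose a
window and $K$ of its cells, so
\begin{equation}\label{full}
\PP[F_m^c]=O(m^{d-cK})=O(1/m).
\end{equation}

A \emph{patch} is a nonempty union of cells of a single window. For each
patch $H$ and each $\sigma$, fix a point $z_\sigma=z_\sigma(H)$ that
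maximizes $\sigma\cdot z$ over $z\in H$. Call $H$ \emph{sealed} if, for
every $\sigma$ and every $C\in\cC_\sigma$,
\begin{equation}\label{seal}
\Y_m\cap(z_\sigma+C)=\emptyset\quad\text{or}\quad
\X_m\cap(z_\sigma+2C)=\emptyset .
\end{equation}

In Lemmas \ref{small} and \ref{large}, $G$ denotes any graph
$G(\X,\Y,R)$ with $\X,\Y$ finite, $\X_m\subset\X\subset\Lambda$ and
$\Y_m\subset\Y\subset\Lambda$.

\begin{lemm}\label{small}
If a component of $G$ lies in a window and contains an A-point, then some
patch is sealed.
\end{lemm}

\begin{proof}
Let $S$ be the set of A-points of the component, and let $H$ be the union
of the cells of the window that meet $S$. Suppose \eqref{seal} fails for
some $\sigma$ and $C\in\cC_\sigma$. Then there are a B-point
$y=z_\sigma+u$ and an A-point $x'=z_\sigma+2v$ with $u,v\in C$. Take
$x\in S$ in the same cell as $z_\sigma$. Then
\[
\|y-x\|\le\|u\|+\sqrt d\le R,\qquad
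\|x'-y\|\le\|v\|+\|v-u\|\le R .
\]
Hence $x'\in S\subset H$. But $\sigma\cdot x'>\sigma\cdot z_\sigma$,
contrary to the choice of $z_\sigma$. So $H$ is sealed.
\end{proof}

\begin{lemm}\label{prob}
The probability that some patch is sealed is $O(m^{-\eta/2})$.
\end{lemm}

\begin{proof}
Fix a patch $H$. The orthants $z_\sigma+O_\sigma$ are pairwise disjoint.
Indeed, if $\sigma\ne\sigma'$, $u\in O_\sigma$ and $u'\in O_{\sigma'}$,
then
\[
(\sigma-\sigma')\cdot(z_\sigma+u)>(\sigma-\sigma')\cdot z_\sigma
\ge(\sigma-\sigma')\cdot z_{\sigma'}
>(\sigma-\sigma')\cdot(z_{\sigma'}+u'),
\]
where the middle step uses the maximality of $z_\sigma$ and of
$z_{\sigma'}$. So as $(\sigma,C)$ varies, the cubes $z_\sigma+C$ have
disjoint interiors, and so do the cubes $z_\sigma+2C$. The events
\eqref{seal} are therefore independent. When both of its cubes lie in
$\Lambda$, such an event has probability at most
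$e^{-\tau a_m}+e^{-2^da_m}\le2e^{-\kappa a_m}$.

Call the $i$th coordinate \emph{free} if $H$ is at distance at least $2R$
from both faces $\{x_i=0\}$ and $\{x_i=m\}$ of $\Lambda$, and let $j$ be
the number of free coordinates. For large $m$, in each other coordinate
$H$ is at distance at least $2R$ from one of the two faces. There are
$2^j$ vectors $\sigma$ that point towards this face in every non-free
coordinate, and for these all the cubes in \eqref{seal} lie in $\Lambda$.
Hence
\[
\PP[H\text{ is sealed}]\le(2e^{-\kappa a_m})^{2^jL}
=O\big(m^{-(1+\eta)2^{j-1}}\big).
\]
A window contains a bounded number of patches, so there are $O(m^j)$
patches with $j$ free coordinates. Since $j\le2^{j-1}$ for every integer
$j\ge0$, we have $j-(1+\eta)2^{j-1}\le-\eta/2$. Summing over
$0\le j\le d$ gives the result.
\end{proof}

\begin{lemm}\label{large}
If $m\ge2K+1$ and $F_m$ occurs, then every component of $G$, with at most
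one exception, lies in a window.
\end{lemm}

\begin{proof}
Perpendicular to each coordinate axis, a window splits into $2K+1$
\emph{slices} of thickness one (rows or columns, if $d=2$). Call a slice
full if all its cells are full. On $F_m$, any $K$ parallel slices of a
window include a full one. Non-parallel slices of a window intersect, and
$d\ge2$, so the full slices of a window have connected union. Two windows
that differ by a unit shift share $2K$ parallel slices, and hence share a
full one. So the union $U$ of all full slices of all windows is
connected.

In the union of two touching full cells every A-point is adjacent to
every B-point, because $2\sqrt d\le R$. Hence all vertices in $U$ belong
to one component $\Gamma$. Moreover any edge of $G$, drawn as a line
segment, that meets $U$ belongs to $\Gamma$. For if it meets a cell of
$U$, then one of its ends is within distance $R/2+\sqrt d\le R$ of every
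point of that cell, and the cell contains vertices of both types.

Now let $x$ be a vertex not in $\Gamma$, lying in a cell
$C\subset\Lambda$. Take the cube of side $2K+1$ concentric with $C$, and
shift it as little as possible in each coordinate to obtain a window $W$.
Each face of $W$ either lies in the boundary of $\Lambda$ or is separated
from $C$ by at least $K$ slices of $W$. A path of edges from $x$ stays in
$\Lambda$, so to leave $W$ it would first have to cross $K$ parallel
slices of $W$, and would meet $U$. This is impossible as $x\notin\Gamma$.
So the component of $x$ lies in $W$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Suppose that $m\ge2K+1$, that $F_m$ occurs and that no patch is sealed.
For every $n\ge t_m$, Lemmas \ref{small} and \ref{large} apply to
$G(m\Po^F_n,m\Q^F_{\tau n},R)$ and show that all its A-points lie in one
component. Therefore
\begin{equation}\label{alln}
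\rho_n(\tau)\le R/m\quad\text{for all }n\ge t_m .
\end{equation}
By \eqref{full} and Lemma \ref{prob}, the probability that \eqref{alln}
fails is $O(m^{-\eta/2})$. This is summable along
$m(k):=k^{\lceil4/\eta\rceil}$, so almost surely \eqref{alln} holds with
$m=m(k)$ for all large $k$. Apply it for $t_{m(k)}\le n<t_{m(k+1)}$.
Since $t_{m(k+1)}\sim t_{m(k)}$ and $\log t_m\sim d\log m$, almost surely
\[
\limsup_{n\to\infty}\frac{n\pi_d\,\rho_n(\tau)^d}{\log n}
\le\lim_{k\to\infty}\frac{t_{m(k+1)}\,\pi_dR^d}{m(k)^d\log t_{m(k)}}
=\frac{(1+\eta)\pi_dR^d}{2d\kappa L}.
\]
Let $\eta\downarrow0$ and $R\to\infty$ along sequences. By \eqref{count}
the right side tends to $\alpha_0$. This proves \eqref{upper}, which
together with Lemma \ref{lower} gives Theorem \ref{th2}.
\end{proof}

\end{document}
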